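\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}{Question}

\theoremstyle{definition}
\newtheorem{remark}{Remark}

\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}

\title{Six positive integers with square pairwise sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}


\begin{abstract}
A set of $m$ distinct numbers in which the sum of any two different elements is a perfect square is called a square-sum $m$-tuple. Erd\H{o}s and Moser asked how large such a set of integers can be. Quintuples of positive integers are known, and so are sextuples with one negative element. We prove that there are infinitely many pairwise non-proportional square-sum sextuples of positive integers.
\end{abstract}

\maketitle

\section{Introduction}

A {\bf square-sum $m$-tuple} is a set $\{a_1,\ldots,a_m\}$ of distinct rationals such that $a_i+a_j$ is the square of a rational whenever $i\ne j$. We call it {\bf positive} if all its elements are positive. For example, $\{2,34,47\}$ and $\{2,359,482,3362\}$ are positive square-sum tuples. Multiplication by a nonzero square preserves both properties, so every rational tuple yields a tuple of integers. Erd\H{o}s and Moser asked whether square-sum $m$-tuples exist for every $m$ (see \cite[Section D15]{Guy}). Rivat, S\'ark\"ozy and Stewart \cite{RSS} showed that a square-sum tuple contained in $\{1,\ldots,N\}$ has $O(\log N)$ elements.

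Quintuples were studied by Lagrange \cite{Lag5} and Nicolas. Their smallest positive example is
$$
\{7442,\ 28658,\ 148583,\ 177458,\ 763442\}.
$$
Choudhry \cite{Cho5} gave polynomial families of low degree which produce positive quintuples.

The first sextuple,
$$
\{-15863902,\ 17798783,\ 21126338,\ 49064546,\ 82221218,\ 447422978\},
$$
is due to Lagrange (see \cite{Lag6,Nic}). In 2009, MacLeod \cite{Mac} found three more by a computer search, and each of them also has a negative element. In 2015, Choudhry \cite{Cho6} constructed infinitely many sextuples of integers with square pairwise sums, among them sextuples with distinct elements. As far as we know, the existence of a square-sum sextuple of positive integers has remained open. No septuple is known, even with a negative element.

In this paper, we settle the case $m=6$ of the Erd\H{o}s--Moser problem in positive integers.

Let $C$ be the curve of genus one
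$$
C:\quad v^2=8u^4-9u^2+8.
$$
For a point $(u,v)$ on $C$ put
\begin{equation}\label{eq:xyzw}
x=3u^2-2,\qquad y=u^2(2u^2-3),\qquad z=uv,\qquad w=2u^4-u^2+2.
\end{equation}
Write $\Pi=(x^2+y^2)(y^2+z^2)(z^2+x^2)$ and
\begin{equation}\label{eq:a}
\begin{aligned}
a_1^{\pm}&=x^2\,\Pi\pm 2xyzw\,(x^2w^2-y^2z^2),\\
a_2^{\pm}&=y^2\,\Pi\pm 2xyzw\,(y^2w^2-z^2x^2),\\
a_3^{\pm}&=z^2\,\Pi\pm 2xyzw\,(z^2w^2-x^2y^2).
\end{aligned}
\end{equation}
These formulas define the family
$$
\mathcal{F}(u,v)=\left[a_1^+,\ a_1^-,\ a_2^+,\ a_2^-,\ a_3^+,\ a_3^-\right].
$$

\begin{theorem}\label{thm:1}
For all but finitely many $(u,v)\in C(\Q)$, the entries of $\mathcal{F}(u,v)$ form a square-sum sextuple. For infinitely many $(u,v)\in C(\Q)$, this sextuple is positive and its largest element is less than $50$ times its smallest.
\end{theorem}

\begin{remark}\label{rem:sym}
Changing the sign of $u$ or of $v$ only permutes the entries of $\mathcal{F}(u,v)$. The substitution $(u,v)\mapsto(1/u,v/u^2)$ permutes them and multiplies them by $u^{-32}$.
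\end{remark}

Clearing denominators gives our main result.

\begin{theorem}\label{thm:2}
There are infinitely many pairwise non-proportional sets of six distinct positive integers in which the sum of any two different elements is a perfect square. More precisely, there is a constant $c>0$ such that, for all large $N$, the set $\{1,\ldots,N\}$ contains at least $c\sqrt{\log N}$ such sets, no two of them proportional.
\end{theorem}

The new assertion here is positivity. We have not compared the curve $C$ with the constructions of \cite{Cho6}, and we claim nothing new about sextuples in which a negative element is allowed.

\section{Twelve square sums and overview of \cite{Lag6}}\label{sec:twelve}

We describe Lagrange's approach following \cite[Section 3]{Mac}. Among sets of six integers with fourteen square sums, many have a total which is itself a square. Splitting such a set into three pairs with square sums gives a solution of
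\begin{equation}\label{eq:sphere}
x^2+y^2+z^2=w^2.
\end{equation}
Starting from the parametrization of \eqref{eq:sphere}, Lagrange obtained formulas in which thirteen of the fifteen sums are squares. The last two sums require two binary quartics to be squares simultaneously.

We adopt his idea of building the sextuple from a solution of \eqref{eq:sphere}, in a form which is symmetric in $x$, $y$ and $z$. Twelve sums are then squares identically, and the other three lie in a single class modulo squares. In this section $x,y,z,w$ are arbitrary rationals satisfying \eqref{eq:sphere}, and $\Pi$ and $a_i^{\pm}$ are defined as in \eqref{eq:a}.

\begin{proposition}\label{prop:twelve}
With the upper signs or the lower signs taken throughout, we have
\begin{align}
a_1^{\pm}+a_2^{\pm}&=\big((x^2+y^2)(zw\pm xy)\big)^2,\label{eq:same}\\
a_1^{\pm}+a_2^{\mp}&=\big((x^2-y^2)zw\pm xy(w^2+z^2)\big)^2,\label{eq:opp}\\
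a_1^{+}+a_1^{-}&=2\Pi x^2.\label{eq:pair}
\end{align}
The same identities hold after a simultaneous cyclic permutation of $x,y,z$ and of the indices $1,2,3$. In particular, if $2\Pi$ is a square, then all fifteen pairwise sums of the numbers $a_i^{\pm}$ are squares.
\end{proposition}

\begin{proof}
By \eqref{eq:sphere} we have $(y^2+z^2)(z^2+x^2)=z^2w^2+x^2y^2$, and hence
\begin{equation}\label{eq:main}
(x^2+y^2)\,\Pi=(x^2+y^2)^2(z^2w^2+x^2y^2).
\end{equation}
Put $D_1=x^2w^2-y^2z^2$ and $D_2=y^2w^2-z^2x^2$. Then
\begin{align*}
D_1+D_2&=(x^2+y^2)(w^2-z^2)=(x^2+y^2)^2,\\
D_1-D_2&=(x^2-y^2)(w^2+z^2).
\end{align*}
Therefore
\begin{align*}
a_1^{\pm}+a_2^{\pm}&=(x^2+y^2)\,\Pi\pm2xyzw\,(D_1+D_2)\\
&=(x^2+y^2)^2(z^2w^2+x^2y^2\pm2xyzw),
\end{align*}
which is \eqref{eq:same}. Next, we have
$$
(x^2-y^2)^2=(x^2+y^2)^2-4x^2y^2,\qquad (w^2+z^2)^2=(x^2+y^2)^2+4z^2w^2,
$$
so \eqref{eq:main} can also be written as
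$$
(x^2+y^2)\,\Pi=(x^2-y^2)^2z^2w^2+x^2y^2(w^2+z^2)^2.
$$
Adding $\pm2xyzw\,(D_1-D_2)$ to both sides gives \eqref{eq:opp}. Identity \eqref{eq:pair} is immediate.

Finally, \eqref{eq:a} and \eqref{eq:sphere} are invariant under the cyclic permutations. The five sums in \eqref{eq:same}--\eqref{eq:pair} and their images make up all fifteen sums.
\end{proof}

This reduces the problem to the following question.

\begin{question}\label{q:1}
Does \eqref{eq:sphere} have rational solutions for which $2\Pi$ is a square and the six numbers $a_i^{\pm}$ are distinct and positive?
\end{question}

\section{A degenerate solution and a curve through it}\label{sec:curve}

For $(x,y,z,w)=(1,2,2,3)$ we have $2\Pi=20^2$, and \eqref{eq:a} gives
\begin{equation}\label{eq:deg}
\left[a_1^+,a_1^-,a_2^+,a_2^-,a_3^+,a_3^-\right]=[32,\ 368,\ 1568,\ 32,\ 1568,\ 32].
\end{equation}
These numbers are positive, but only three of them are distinct. Since positivity is an open condition, it suffices to approximate this solution by solutions with distinct entries.

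We look for them on a curve, cut out by an additional relation which forces several factors of $2\Pi$ to combine into a square. (Relations which identify square classes are used in the same manner by Dujella, Kazalicki and Petri\v{c}evi\'c \cite{DKP} to find a curve of genus one in a problem on Diophantine sextuples.) The point $(1,2,2,3)$ satisfies
\begin{equation}\label{eq:conic}
(w-x)(w+y)=2(x^2+y^2).
\end{equation}
If \eqref{eq:sphere} and \eqref{eq:conic} hold, then
$$
2\Pi=2(x^2+y^2)(w^2-x^2)(w^2-y^2)=4(x^2+y^2)^2(w+x)(w-y).
$$
So we ask that $w+x=u^2(w-y)$. This line meets the conic \eqref{eq:conic} at $(x:y:w)=(-1:1:1)$ and at the point given in \eqref{eq:xyzw}. The rationality of $z$ then becomes the equation of $C$. The next proposition verifies directly what we need from this construction.

\begin{proposition}\label{prop:curve}
Let $(u,v)$ be a point on $C$, and let $x,y,z,w$ be given by \eqref{eq:xyzw}. Put $f=u^4-2u^2+2$ and $g=2u^4-2u^2+1$. Then \eqref{eq:sphere} holds and
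$$
2\Pi=\big(8u(u^2+1)fg\big)^2.
$$
\end{proposition}

\begin{proof}
Expanding, we find
\begin{align*}
x^2+y^2&=4u^8-12u^6+18u^4-12u^2+4=2fg,\\
w^2&=4u^8-4u^6+9u^4-4u^2+4.
\end{align*}
Thus $w^2-x^2-y^2=u^2(8u^4-9u^2+8)=z^2$. Furthermore,
$$
w+x=2u^2(u^2+1),\quad w-x=2f,\quad w+y=2g,\quad w-y=2(u^2+1).
$$
It follows that
$$
y^2+z^2=w^2-x^2=4u^2(u^2+1)f,\qquad z^2+x^2=w^2-y^2=4(u^2+1)g,
$$
and so $\Pi=32u^2(u^2+1)^2f^2g^2$.
\end{proof}

The degenerate solution corresponds to the point $Q=(2,10)\in C(\Q)$, at which $(x,y,z,w)=(10,20,20,30)$. The $a_i^{\pm}$ are forms of degree $8$ in $x,y,z,w$, so $\mathcal{F}(Q)$ is $10^8$ times the list \eqref{eq:deg}.

\section{Rational points near $Q$}\label{sec:points}

The polynomial $8u^4-9u^2+8$ has four distinct roots, so the smooth projective model $\overline{C}$ of $C$ has genus one. Its two points at infinity are not rational, because $8$ is not a square. Hence $\overline{C}(\Q)=C(\Q)$. We regard $\overline{C}$ as an elliptic curve over $\Q$ with origin $Q$.

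\begin{proposition}\label{prop:order}
The point $T=(2,-10)\in C(\Q)$ has infinite order.
\end{proposition}

\begin{proof}
Consider the elliptic curve
$$
E:\quad Y^2=X(X-25)(X-32)=X^3-57X^2+800X
$$
and the functions
$$
X=\frac{100u^2}{(u^2+1)^2},\qquad Y=\frac{100u(u^2-1)v}{(u^2+1)^3}
$$
on $C$. Since
$$
X-25=-\frac{25(u^2-1)^2}{(u^2+1)^2},\qquad X-32=-\frac{4v^2}{(u^2+1)^2},
$$
they define a morphism $\phi:\overline{C}\to E$. We have $\phi(Q)=P$ and $\phi(T)=-P$, where $P=(16,48)$.

The tangent to $E$ at $P$ has slope $-8/3$, so
$$
X([2]P)=\frac{64}{9}+57-2\cdot16=\frac{289}{9}.
$$
By the Nagell--Lutz theorem \cite[Chapter II]{ST}, a nonzero rational torsion point on an elliptic curve $Y^2=X^3+aX^2+bX+c$ with integers $a,b,c$ has integer coordinates. Therefore $[2]P$ has infinite order.

The morphism $R\mapsto\phi(R)-P$ sends the origin of $\overline{C}$ to the origin of $E$, so it is a group homomorphism \cite[Theorem III.4.8]{Sil}. It sends $T$ to $-[2]P$, and the claim follows.
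\end{proof}

\begin{proposition}\label{prop:return}
Let $U$ be a neighbourhood of $Q$ in $\overline{C}(\R)$. There is a positive integer $n$ such that, for every positive integer $K$, at least $K/n-1$ of the points $T,[2]T,\ldots,[K]T$ lie in $U$.
\end{proposition}

\begin{proof}
The group $\overline{C}(\R)$ is a compact topological group with identity $Q$. Choose an open neighbourhood $V$ of $Q$ with $V-V\subset U$, and cover the group by finitely many translates of $V$, say $n$ of them. One translate contains $[k]T$ for at least $K/n$ indices $k\in\{1,\ldots,K\}$. Let $k_0$ be the least of these indices. For each of the others we have $1\le k-k_0\le K$ and $[k-k_0]T\in V-V\subset U$.
\end{proof}

\section{Proofs of Theorems \ref{thm:1} and \ref{thm:2}}

\begin{proof}[Proof of Theorem \ref{thm:1}]
By Propositions \ref{prop:twelve} and \ref{prop:curve}, all fifteen pairwise sums of the entries of $\mathcal{F}(u,v)$ are squares for every $(u,v)\in C(\Q)$.

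We show next that the entries are six distinct elements of the function field $\Q(C)$. Write $a_i^{\pm}=A_i\pm B_i$ according to \eqref{eq:a}. Since $z=uv$ and $x,y,w,z^2\in\Q[u]$, we have $A_i\in\Q[u]$ and $B_i\in v\,\Q[u]$. The functions $1$ and $v$ are linearly independent over $\Q(u)$. So it is enough to check that $A_1,A_2,A_3$ are distinct and that $B_1,B_2,B_3$ are nonzero.

As polynomials in $u$, the squares $x^2,y^2,z^2,w^2$ have degrees $4,8,6,8$ respectively, and $\Pi\ne0$. Hence the $A_i$ have different degrees. In the expressions
$$
x^2w^2-y^2z^2,\qquad y^2w^2-z^2x^2,\qquad z^2w^2-x^2y^2
$$
the two terms have degrees $(12,14)$, $(16,10)$ and $(14,12)$ respectively. Hence no $B_i$ vanishes identically.

A nonzero function on the irreducible curve $C$ has finitely many zeros. Thus there is a finite set $Z\subset C(\Q)$ outside of which the entries of $\mathcal{F}(u,v)$ are distinct. This proves the first assertion.

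Let $U$ be the set of points of $C(\R)$ at which all entries of $\mathcal{F}$ are positive and the largest is less than $50$ times the smallest. The entries are continuous, so $U$ is open. It contains $Q$ by \eqref{eq:deg}, since $1568=49\cdot32$. By Propositions \ref{prop:order} and \ref{prop:return}, $U$ contains infinitely many rational points, and all but finitely many of them lie outside $Z$. This proves the second assertion, and answers Question \ref{q:1} affirmatively.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
Let $U$ and $Z$ be as above, and let $n$ be given by Proposition \ref{prop:return}. The multiples of $T$ are distinct, so at least $K/n-1-|Z|$ of the points $[k]T$ with $1\le k\le K$ lie in $U\setminus Z$.

Let $(u,v)=[k]T$ be one of them. Write $u=p/q$ in lowest terms and put $H=\max(|p|,|q|)$. The rational number $q^2v$ is an integer, because its square is $8p^4-9p^2q^2+8q^4$. Hence $q^4x$, $q^4y$, $q^4z$ and $q^4w$ are integers of size $O(H^4)$. The entries of $q^{32}\mathcal{F}(u,v)$ are therefore six distinct positive integers of size $O(H^{32})$. Their pairwise sums are integers which are squares in $\Q$, so they are perfect squares.

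The canonical height is a quadratic form \cite[Theorem VIII.9.3]{Sil}, so the coordinates of $[k]T$ on a fixed Weierstrass model of $\overline{C}$ have logarithmic height $O(k^2)$. Since $u$ is a fixed rational function of these coordinates, we get $\log H=O(k^2)$. Thus there is a constant $c_1>0$ such that all these sextuples lie in $[1,\exp(c_1K^2)]$.

It remains to bound the number of points which give sextuples proportional to a fixed one. By Proposition \ref{prop:twelve},
$$
\frac{a_2^++a_2^-}{a_1^++a_1^-}=\frac{y^2}{x^2}=\frac{u^4(2u^2-3)^2}{(3u^2-2)^2}.
$$
The left-hand side is a ratio of two pairwise sums of the fixed sextuple, so it has at most $15^2$ possible values. The right-hand side has degree $8$ in $u$, so it takes each value at no more than $16$ points of $C$. Hence we obtain at least
$$
\frac{K/n-1-|Z|}{16\cdot15^2}
$$
pairwise non-proportional sextuples. Taking $K=\lfloor\sqrt{(\log N)/c_1}\rfloor$ completes the proof.
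\end{proof}

\subsection*{Example}

The point $(u,v)=(23/14,\,635/98)$ lies on $C$. After scaling, it gives
$$
(x,y,z,w)=(23422,\ 24863,\ 40894,\ 53283).
$$
Here
\begin{align*}
x^2+y^2&=29861\cdot39073,\\
y^2+z^2&=23^2\cdot145\cdot29861,\\
z^2+x^2&=14^2\cdot290\cdot39073,
\end{align*}
so $2\Pi=(14\cdot23\cdot290\cdot29861\cdot39073)^2$. The six numbers $a_i^{\pm}/w^8$ are approximately
$$
0.0706,\quad 0.0297,\quad 0.0892,\quad 0.0238,\quad 0.3250,\quad -0.0194.
$$
We obtain a square-sum sextuple, but the point is too far from $Q$ for it to be positive.

The following observations come from floating-point calculation and are not used in the proofs. The entries of $\mathcal{F}(u,v)$ are positive for $1.93<u<2.04$. Up to the symmetries of Remark \ref{rem:sym}, the first multiple $[k]T$ with $k\ge2$ in this range is $[53]T$, for which $u\approx1.989$. The corresponding integers have tens of thousands of digits, so we do not print them. It would be interesting to find a positive sextuple of moderate size.

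\end{document}
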